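\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tv}{\mathrm{d_{TV}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Strong approximation of the peeling process\\ on random triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
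We couple the perimeter and the volume in an arbitrary peeling process of the uniform infinite planar triangulation (UIPT) with the scaling limit found by Curien and Le Gall. During the first $n$ steps, the perimeter, which is of order $n^{2/3}$, stays within a power of $\log n$ of a stable process conditioned to stay positive. The volume, which is of order $n^{4/3}$, is approximated to within $n^{2/3}$ times a power of $\log n$. Both bounds hold in expectation, and are then optimal up to the power of the logarithm. We deduce an almost sure approximation of the hulls by the hull process of the Brownian plane, for the graph distance, the dual graph distance and first-passage percolation. The main tool is a coupling of Koml\'os--Major--Tusn\'ady type for a random walk with infinite variance.
\end{abstract}

\section{Introduction}

A peeling process reveals a random planar map one face at a time, in such a way that the unexplored part depends on the past only through the length of its boundary. The idea goes back to Watabiki \cite{Wat}. Angel \cite{Ang} made it rigorous for the Uniform Infinite Planar Triangulation (UIPT) of Angel and Schramm \cite{AS}, and used it to find the volume growth of this lattice up to logarithmic factors. Curien and Le Gall \cite{CLG} then proved that the perimeter and the volume of the explored region have a joint scaling limit. Their theorem has since been extended to general Boltzmann maps \cite{Bud,Cur}, including maps with large degrees \cite{BC,BCM}. It also has counterparts for branching explorations \cite{BCK} and, very recently, for explorations of the Brownian half-plane \cite{MR}. These results are convergences in distribution and, to our knowledge, no rate is known for the convergence of the perimeter and volume processes.

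In this paper, we find the rate for the UIPT up to a logarithmic factor, and we attain it with a single coupling valid at all times.

\medskip

We work with type II triangulations (multiple edges but no loops), for which the relevant constants are
$$\pp=(2/3)^{2/3},\qquad \vv=(2/3)^{7/3},\qquad \hh=12^{-1/3}.$$
A peeling process of the UIPT is an increasing sequence $(\mathsf T_n)_{n\ge0}$ of finite subtriangulations with a simple boundary, starting from the root edge. At each step, a boundary edge is selected without looking at the unexplored part. The triangle behind this edge is added, along with the finite region that it may cut off. We write $P_n=|\partial\mathsf T_n|$ for the boundary length and $V_n=|\mathsf T_n|$ for the number of inner vertices.

Let $S$ be the spectrally negative stable process with $\E[e^{\theta S_t}]=\exp(t\theta^{3/2})$, and let $S^+$ be this process started from $0$ and conditioned to stay positive. Give each jump time $s$ of $S^+$ an independent mark $\xi_s$, distributed as a variable $\xi$ with density
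$$f(x)=(2\pi x^5)^{-1/2}e^{-1/(2x)},\qquad x>0.$$
Note that $\E[\xi]=1$, and set $Z_t=\sum_{s\le t}\xi_s(\Delta S^+_s)^2$. Theorem 1 of \cite{CLG} states that the process $(n^{-2/3}P_{[nt]},n^{-4/3}V_{[nt]})_{t\ge0}$ converges in distribution to $(\pp S^+_t,\vv Z_t)_{t\geq 0}$. Our main result is the following strengthening.

\begin{theorem}[Strong approximation for general peelings]\label{thm:main}
There are constants $C$ and $\kappa$ such that any peeling process of the UIPT can be coupled with $(S^+,Z)$ in such a way that, for every $n\ge2$,
$$\E\Big[\max_{k\le n}|P_k-\pp S^+_k|\Big]\le C(\log n)^\kappa,\qquad
\E\Big[\max_{k\le n}|V_k-\vv Z_k|\Big]\le Cn^{2/3}(\log n)^\kappa .$$
In particular, almost surely,
$$P_n=\pp S^+_n+O\big((\log n)^{\kappa+2}\big),\qquad V_n=\vv Z_n+O\big(n^{2/3}(\log n)^{\kappa+2}\big).$$
\end{theorem}

Here $k$ and $n$ are integers, and no time change is involved. We have not tried to optimize $\kappa$, but only the logarithmic factors in the two expectation bounds can be improved.

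\begin{theorem}[Lower bounds]\label{thm:lower}
There is a constant $c>0$ such that $\E[\max_{k\le n}|P_k-\pp S^+_k|]\ge c\log n$ for all large $n$ and all couplings. Moreover,
$$\limsup_{n\to\infty}\;n^{-2/3}\big(\vv\,\E[Z_n]-\E[V_n]\big)>0 .$$
\end{theorem}

Thus, if the two sides of the limit theorem of \cite{CLG} are observed at times $0,1/n,\ldots,1$, their Wasserstein distance for the uniform norm lies between $cn^{-2/3}\log n$ and $Cn^{-2/3}(\log n)^\kappa$.

The perimeter is a random walk conditioned to stay positive. For walks with exponential moments, couplings with logarithmic error are due to Koml\'os, Major and Tusn\'ady \cite{KMT}, and they have been applied to walks encoding random maps by Gwynne, Holden and Sun \cite{GHS}. Our walk has infinite variance, so these results do not apply to it. For general unconditioned walks attracted to a stable law, Coutin, Decreusefond and Huang \cite{CDH} obtain a polynomial rate in fractional Sobolev norms, with an exponent smaller than $1/3$ when the index is $3/2$. We reach the exponent $2/3$ by using a special feature of the peeling walk: the expansion at $0$ of the Laplace transform of its steps has no quadratic term. This plays the role of an equality of variances between the walk and the stable process. We pass from one to the other in three stages. At each stage the heavy-tailed part of the steps is frozen, and the remaining parts are coupled by Gaussian methods.

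\paragraph{Strong approximation of the hulls.}
The hull of a ball is the union of this ball and of the finite components of its complement. As in \cite{CLG}, we consider the hull $B^\bullet_r$ of radius $r$ about the root for the graph distance, the hull $B^{\bullet,*}_r$ for the dual graph distance, and the hull $\mathsf F^\bullet_r$ for first-passage percolation with independent exponential weights of mean $1$ on the dual edges. We let
$$(\mathsf B_r,\cc)\quad\text{stand for one of}\quad (B^\bullet_r,1),\quad (B^{\bullet,*}_r,4),\quad(\mathsf F^\bullet_r,3).$$
Set $I(t)=\int_0^t\dd u/S^+_u$, and define $(\mathcal L,\mathcal M)$ by $\mathcal L_{I(t)}=S^+_t$ and $\mathcal M_{I(t)}=Z_t$. By \cite[Section 4.4]{CLG}, this is the process that describes the boundary length and the volume of hulls in the Brownian plane \cite{CLGhull}. The next result strengthens Theorems 2, 3 and 4 of \cite{CLG}.

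\begin{theorem}[Strong approximation of the hull process]\label{thm:hull}
In each of the three cases, there are a coupling of the hulls with $(\mathcal L,\mathcal M)$ and random times $(t_r)_{r\ge1}$ such that, almost surely, $t_r=r/(\cc\hh)+O((\log r)^2)$ and
$$|\partial\mathsf B_r|=\pp\,\mathcal L_{t_r}+O\big((\log r)^{\kappa+2}\big),\qquad
|\mathsf B_r|=\vv\,\mathcal M_{t_r}+O\big(r^2(\log r)^{\kappa+4}\big).$$
\end{theorem}

Almost sure properties can now be carried from the Brownian plane to the UIPT. Here is an example.

\begin{corollary}\label{cor:lil}
Almost surely, $\displaystyle\limsup_{r\to\infty}\frac{|\partial\mathsf B_r|}{r^2\log\log r}=\frac1{\cc^2}$.
\end{corollary}

For the graph distance, this sharpens the bound $O(r^2(\log r)^3)$ of \cite{Ang}. In that case, exact formulas for the laws of perimeters and volumes of hulls are also available, see Krikun \cite{Kri} and M\'enard \cite{Men}.

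Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:walk} contains the coupling of the unconditioned walk. Volumes and the conditioning are dealt with in Section \ref{sec:peel}, where Theorems \ref{thm:main} and \ref{thm:lower} are proved. Section \ref{sec:dist} is devoted to hulls.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive absolute constants, and $\Lambda_n$ denotes a quantity of the form $C(\log(n+2))^C$. All three may change from line to line. We write $\|\cdot\|_r$ for the $L^r$ norm, $|\cdot|$ for the Euclidean norm, and $\tv$ for the total variation distance.

\subsection{Enumeration and peeling}

The facts in this subsection come from \cite[Sections 2.1 and 3]{CLG}. The number $|T^{(p)}|$ of inner vertices of a Boltzmann triangulation of the $p$-gon satisfies
\begin{equation}\label{eq:boltz}
\P(|T^{(p)}|=m)=c_p\Big(\frac4{27}\Big)^m\frac{(2p+3m-4)!}{m!\,(2p+2m-2)!},\qquad \E[|T^{(p)}|]=\frac{(p-1)(2p-3)}3,
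\end{equation}
where $c_p$ is a normalizing constant. Let $W$ be the centered random walk started from $0$ whose steps equal $1$ with probability $q_{-1}=2/3$ and $-k$ with probability $2q_k$, $k\ge1$, where the $q_k$ are determined by
\begin{equation}\label{eq:gf}
\E[z^{1-W_1}]=z+\tfrac23(1-z)^{3/2},\qquad 0\le z\le1 .
\end{equation}
We have $q_k\le Ck^{-5/2}$, $\sum_{k\ge1}kq_k=1/3$, and $\E[e^{\theta W_n}]\le\exp(Cn\theta^{3/2})$ for $0\le\theta\le1$. Set $h(p)=\Gamma(p-\frac12)/\Gamma(p-1)$ for $p\ge2$ and $h(p)=0$ for $p\le1$. This function is nondecreasing, and the log-convexity of $\Gamma$ gives
\begin{equation}\label{eq:h}
\sqrt{p-3/2}\le h(p)\le\sqrt{p-1},\qquad p\ge2 .
\end{equation}

The law of $(P,V)$ is the same for all peeling processes. The process $P$ is a Markov chain started from $2$. When started from $x\geq 2$, this chain has density
$$\frac{h(x+W_n)}{h(x)}\,\ind_{\{x+W_k\ge2,\ \forall k\le n\}}$$
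with respect to $x+W$, up to time $n$. We write $q^{(p)}_k=q_k\,h(p-k)/h(p)$. Given $P$, the increments of $V$ are independent. The increment is $0$ when $P$ goes up. When $P$ goes down by $k$, it counts $k$ former boundary vertices and the content of a hole, so it is distributed as
$$D^{(k)}=k+|T^{(k+1)}|,\qquad\text{with}\quad\E[D^{(k)}]=\tfrac23k(k+1).$$
Finally, if $T_j$ is the hitting time of $j$ by $W$, it is shown in \cite[Section 3.3]{CLG} that
\begin{equation}\label{eq:lawP}
\P(P_n=p)=\frac32\,\frac{h(p)}{h(2)}\,\P(T_{p-1}=n+1)\le Cp^{3/2}(n+1)^{-5/3}.
\end{equation}
Summing over $p\le (n+1)^{2/3}$ yields
\begin{equation}\label{eq:neg}
\E[P_n^{-b}]\le C(n+1)^{-2b/3},\qquad 0<b\le2 .
\end{equation}

\subsection{The conditioned stable process}

We use the normalization $Y=\pp S$ and $Y^+=\pp S^+$. Then $\E[e^{\theta Y_t}]=\exp(\frac23t\theta^{3/2})$ and $\vv Z_t=\frac23\sum_{s\le t}\xi_s(\Delta Y^+_s)^2$. The absolute values of the jumps of $Y$ have intensity
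$$\Pi(\dd u)=\tfrac32\gamma u^{-5/2}\dd u,\qquad\gamma=\frac1{3\sqrt\pi}.$$
Let $\P^+_y$ be the law of the strong Markov process $Y^+$ started from $y\ge0$. This process has no positive jumps and tends to infinity. We use the following facts from \cite[Sections VII.3 and VII.4]{Ber}.
\begin{itemize}
\item[(S1)] For $y>0$, up to time $t$, the law $\P^+_y$ has density $\sqrt{(y+Y_t)/y}\;\ind_{\{y+Y>0\text{ on }[0,t]\}}$ with respect to the law of $y+Y$. In particular, the jump intensity of $Y^+$ is bounded by $\Pi$.
\item[(S2)] Under $\P^+_0$, the density $g(x)$ of $Y^+_1$ is proportional to $x_+^{3/2}$ times the density of $Y_1$.
\item[(S3)] Under $\P^+_0$, the last passage time $\lambda_y$ at $y$ is distributed as the first passage time of $Y$ at $y$, so that $\E[e^{-\theta\lambda_y}]=\exp(-y(3\theta/2)^{2/3})$. The process $Y^+_{\lambda_y+\cdot}-y$ has law $\P_0^+$ and is independent of the path before $\lambda_y$.
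\end{itemize}

\begin{lemma}\label{lem:mix}
For $y,t>0$, the laws of $Y^+_t$ under $\P^+_y$ and $\P^+_0$ are at total variation distance at most $Cyt^{-2/3}$.
\end{lemma}

\begin{proof}
By scaling, take $t=1$. The density of $Y_1$ is smooth, and both it and its derivative decay exponentially at $+\infty$. Hence $\int(1+x)|g'(x)|\dd x<\infty$. By scaling again, under $\P^+_0$ we have $\tv(y+Y^+_{1-s},Y^+_1)\le C(y+s)$ for $0\le s\le1/2$. Realize $\P^+_y$ by shifting a path with law $\P^+_0$ at its hitting time of $y$. By (S3), after a time $\lambda\le\lambda_y$ the shifted path is $y$ plus an independent path with law $\P_0^+$. The distance in the lemma is therefore at most $C(y+\E[\lambda_y\wedge1])$, and $\E[\lambda_y\wedge1]\le2\,\E[1-e^{-\lambda_y}]\le Cy$.
\end{proof}

For a nonnegative path $\omega$, in discrete or continuous time, set
$$N_n(\omega)=\sup_{t\le n}\omega_t+\Big(\sum_{t\le n}(\Delta\omega_t)^2\Big)^{1/2}.$$

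\begin{lemma}\label{lem:size}
If $\omega$ is the chain $P$ or the process $Y^+$, started from $x$, then $\|N_n(\omega)\|_r\le Cr^{3/2}(x+n^{2/3})$ for all $n,r\ge1$.
\end{lemma}

\begin{proof}
Let $z_0=\lceil x+n^{2/3}\rceil$ and $z=uz_0$, where $u\ge2$ is an integer. The path visits $z_0$ before reaching $z$. From $z_0$, the probability of reaching $z$ within time $n$ is at most $2\sqrt u$ times the same probability for the unconditioned process, by optional stopping. The latter probability is at most $Ce^{-u}$, by Doob's inequality for $e^{W/z_0}$ or $e^{Y/z_0}$. Next, let $\Sigma$ be the sum of the squares of the jumps of size at most $z$ up to time $n$. Negative jumps occur at a smaller rate than for the unconditioned process, so $\E[e^{\Sigma/z^2}]\le\exp(Cnz^{-3/2})\le C$. If the path stays below $z$, all its jumps are counted in $\Sigma$. Hence $\P(N_n(\omega)>2u^{3/2}z_0)\le Ce^{-u/2}$.
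\end{proof}

We will combine this lemma with the following consequence of H\"older's inequality with exponent $r=2+\log n$:
\begin{equation}\label{eq:holder}
\text{if }\ \|F\|_r\le Cr^Cm\ \text{ for all }r\ge1\ \text{ and }\ \P(A)\le\Lambda_nn^{-2/3},\ \text{ then }\ \E[|F|\ind_A]\le\Lambda_n\,m\,n^{-2/3}.
\end{equation}

\subsection{Coupling tools}

Two couplings with a common marginal can be glued along this marginal \cite[Lemma A1]{BP}. We also need three classical results.

\smallskip\noindent\emph{The von Bahr--Esseen inequality} \cite{vBE}. Together with Doob's inequality, it gives, for independent centered variables $e_i$ and $4/3\le\alpha\le2$,
\begin{equation}\label{eq:vbe}
\Big\|\max_{k\le n}\Big|\sum_{i\le k}e_i\Big|\Big\|_\alpha\le C\Big(\sum_{i\le n}\E[|e_i|^\alpha]\Big)^{1/\alpha}.
\end{equation}

\noindent\emph{Sakhanenko's theorem} \cite{Sak}. Let $e_1,\ldots,e_n$ be independent and centered, with variances $s_i^2$. Assume that $\lambda\E[|e_i|^3e^{\lambda|e_i|}]\le s_i^2$ for some $\lambda>0$ and all $i$. Then there is a coupling with independent standard normal variables $G_i$ such that
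\begin{equation}\label{eq:sak}
\E\Big[\exp\Big(c\lambda\max_{k\le n}\Big|\sum_{i\le k}(e_i-s_iG_i)\Big|\Big)\Big]\le1+\lambda\Big(\sum_{i\le n}s_i^2\Big)^{1/2}.
\end{equation}

\noindent\emph{Goldstein's theorem} \cite{Gol}. Two random sequences $(A_i)$ and $(A'_i)$ with values in a Polish space can be coupled so that, simultaneously for all $j$,
\begin{equation}\label{eq:gold}
\P(A_i\ne A'_i\text{ for some }i\ge j)=\tv\big((A_i)_{i\ge j},(A'_i)_{i\ge j}\big).
\end{equation}

\section{Strong approximation of the random walk}\label{sec:walk}

In this section, $n$ is a power of $2$. We say that two laws on $\R$, possibly depending on $n$, are \emph{close} if one can construct an i.i.d.\ sample $(x_i)_{i\le n}$ of the first law, an i.i.d.\ sample $(x'_i)_{i\le n}$ of the second one, and an event $\cE$ with $\P(\cE^c)\le Cn^{-10}$, such that
\begin{equation}\label{eq:close}
\ind_\cE\max_{k\le n}\Big|\sum_{i\le k}(x_i-x_i')\Big|\le\Lambda_n,\qquad
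\Big\|\ind_\cE\max_{k\le n}\Big|\sum_{i\le k}(x_i^2-x_i'^2)\Big|\Big\|_{4/3}\le\Lambda_n\,n^{2/3}.
\end{equation}
By gluing, this relation is transitive. The bound on squares will be used for volumes.

\begin{proposition}\label{prop:walk}
The laws of $W_1$ and $Y_1$ are close.
\end{proposition}

For bounded $n$ one may take $\cE=\varnothing$, so we assume that $n$ is large. We set
$$\ell=\log n,\qquad\alpha=\frac32-\frac1\ell .$$
Then $\alpha\ge4/3$ and $n^{1/\alpha}\le Cn^{2/3}$. A fixed variable whose tail is $O(y^{-3/2})$ has $L^\alpha$ norm $O(\ell)$.

We change signs, so that heavy tails are on the right. For $\beta\in\{0,\frac14\}$ and $M\ge1$, let $\mathcal C(\beta,M)$ be the set of laws of centered variables $X$ such that
\begin{itemize}
\item[(a)] $\E[e^{-X/M}]\le3$;
\item[(b)] $\big|\E[(X-y)_+]-2\gamma(y+\beta)^{-1/2}\big|\le My^{-5/2}$ for $y\ge M$;
\item[(c)] $\E[(X\wedge y)^2]-4\gamma\sqrt y\to0$ as $y\to\infty$.
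\end{itemize}
The function $y\mapsto\E[(X-y)_+]$ is convex. Comparing its derivative with its increments over $[y-1,y]$ and $[y,y+1]$, we deduce from (b) that
\begin{equation}\label{eq:tail}
\big|\P(X>y)-\gamma y^{-3/2}\big|\le CMy^{-5/2},\qquad y\ge M+1 .
\end{equation}

\begin{lemma}\label{lem:same}
If $M\le\Lambda_n$, any two laws in $\mathcal C(\beta,M)$ are close.
\end{lemma}

\begin{lemma}\label{lem:shift}
For some $M\le\Lambda_n$, there are a law in $\mathcal C(0,M)$ and a law in $\mathcal C(\frac14,M)$ that are close.
\end{lemma}

We first explain why the proposition follows from these lemmas.

\begin{proof}[Proof of Proposition \ref{prop:walk}]
By transitivity, it suffices to find a constant $M$ such that the law of $-W_1$ is in $\mathcal C(\frac14,M)$ and the law of $-Y_1$ is in $\mathcal C(0,M)$. Property (a) is clear. By \eqref{eq:gf}, we have $\sum_{k\ge0}\E[(-W_1-k)_+]z^k=\frac23(1-z)^{-1/2}$, so that
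$$\E[(-W_1-k)_+]=2\gamma\,\frac{\Gamma(k+\frac12)}{\Gamma(k+1)}=2\gamma\big(k+\tfrac14\big)^{-1/2}+O(k^{-5/2}).$$
Linear interpolation between integers adds an error of the same order, and (b) follows for $-W_1$. The density of $-Y_1$ has the asymptotic expansion
$$\sum_{j\ge1}\frac{(2/3)^j}{j!\,\Gamma(-3j/2)}\,y^{-3j/2-1}$$
at $+\infty$, see \cite[Section 2.5]{Zol}. The term $j=2$ vanishes, so this density is $\frac32\gamma y^{-5/2}+O(y^{-11/2})$. This gives (b) for $-Y_1$.

Let $X$ be either variable, and set $\rho(y)=\P(X>y)-\gamma y^{-3/2}$. By \eqref{eq:tail}, $y\rho(y)$ is integrable on $(0,\infty)$. The quantity in (c) thus converges to $m_2=\E[(X\wedge0)^2]+2\int_0^\infty y\rho(y)\dd y$. As $\theta\downarrow0$, dominated convergence gives
$$\E[e^{-\theta X}]-1=\E[(e^{-\theta X}-1+\theta X)\ind_{\{X<0\}}]+\int_0^\infty\theta(1-e^{-\theta y})\P(X>y)\dd y=\frac23\theta^{3/2}+\frac{m_2}2\theta^2+o(\theta^2).$$
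The two Laplace transforms are $1+\frac23e^\theta(1-e^{-\theta})^{3/2}$ and $\exp(\frac23\theta^{3/2})$. Neither has a term in $\theta^2$, so $m_2=0$ in both cases.
\end{proof}

\subsection{Gaussian sums with different variances}

Both lemmas rely on the following estimate. Its proof uses dyadic splitting, as in L\'evy's construction of Brownian motion and in \cite{KMT}. For $s,s'\in\R_+^n$ and an interval $I\subset\{1,\ldots,n\}$, set $\sigma_I=(\sum_{i\in I}s_i^2)^{1/2}$, define $\sigma'_I$ similarly, and put
$$\delta(s,s')=\max_I|\sigma_I-\sigma_I'|.$$

\begin{lemma}\label{lem:gauss}
Let $a\in\R^n$ and $\delta=\delta(s,s')$. There is a coupling of two standard Gaussian vectors $G,G'$ in $\R^n$ such that $x_i=a_i+s_iG_i$ and $x_i'=a_i+s_i'G_i'$ satisfy
$$\P\Big(\max_{k\le n}\Big|\sum_{i\le k}(x_i-x'_i)\Big|>C\delta\ell\Big)\le n^{-10},\qquad
\Big\|\max_{k\le n}\Big|\sum_{i\le k}(x_i^2-x_i'^2)\Big|\Big\|_2\le C\delta\ell^2(|a|+|s|+|s'|).$$
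\end{lemma}

\begin{proof}
We will take $G=O\zeta$ and $G'=O'\zeta$, where $\zeta$ is standard Gaussian and $O,O'$ are orthogonal matrices. By compactness of the orthogonal group, we may assume that all $s_i$ and $s_i'$ are positive.

Let $u_I$ be the unit vector with coordinates $s_i\ind_I(i)/\sigma_I$, and let $w_I$ be the probability vector with coordinates $u_I(i)^2$. The columns of $O$ are $u_{\{1,\ldots,n\}}$ and the vectors $(\sigma_{I^+}u_{I^-}-\sigma_{I^-}u_{I^+})/\sigma_I$, where $I$ runs over dyadic intervals of length at least $2$, and $I^-,I^+$ are the halves of $I$. These vectors form an orthonormal basis. We have $x=a+A\zeta$ with $A=\mathrm{diag}(s)O$, and the columns of $A$ are
$$|s|\,w_{\{1,\ldots,n\}}\qquad\text{and}\qquad c_I(w_{I^-}-w_{I^+}),\quad\text{where }c_I=\sigma_{I^-}\sigma_{I^+}/\sigma_I .$$
Define $O'$ and $A'$ from $s'$ in the same way.

For intervals $K\subset J$, we have $|\sigma_K/\sigma_J-\sigma_K'/\sigma_J'|\le2\delta/\sigma_J$. Taking for $K$ an initial segment of $J$, we see that all partial sums of $w_J-w_J'$ are bounded by $4\delta/\sigma_J$. Taking for $K$ a singleton, we get
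$$|w_J-w_J'|\le|u_J+u'_J|\,\max_i|u_J(i)-u'_J(i)|\le4\delta/\sigma_J.$$
Moreover $c_I\le\sigma_{I^\pm}$, and $|c_I-c_I'|\le2\delta$ since both partial derivatives of $(x,y)\mapsto xy/\sqrt{x^2+y^2}$ lie in $[0,1]$. Consequently, the norm and the partial sums of each column of $A-A'$ are bounded by $12\delta$.

For fixed $k$, the $k$-th partial sum of the column indexed by $I$ vanishes unless $I$ contains both $k$ and $k+1$. So $\sum_{i\le k}(x_i-x'_i)$ is a centered Gaussian variable with variance at most $C\delta^2\ell$. The first assertion follows by a union bound.

Columns indexed by intervals of the same length have disjoint supports, whence $\|A-A'\|_{\rm op}\le C\delta\ell$. Let $F_k=\sum_{i\le k}(x_i^2-x_i'^2)$. We have $|\E[F_k]|\le\delta(|s|+|s'|)$. If $\pi_k$ is the projection on the first $k$ coordinates, then
$$\tfrac12\nabla_\zeta F_k=(A-A')^{\!\top}\pi_k\,x+A'^{\top}\pi_k(A-A')\zeta .$$
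Since $\E[|x|^2]=|a|^2+|s|^2$ and the Hilbert--Schmidt norm of $A'$ is $|s'|$, the Gaussian Poincar\'e inequality gives $\|F_k\|_2\le C\delta\ell(|a|+|s|+|s'|)$. Finally, $F_k$ is a polynomial of degree $2$ in $\zeta$, so $\|F_k\|_\ell\le\ell\|F_k\|_2$ by hypercontractivity \cite[Theorem 5.10]{Jan}. We conclude by writing $\|\max_k|F_k|\|_2\le n^{1/\ell}\max_k\|F_k\|_\ell$.
\end{proof}

\subsection{Laws with the same shift}

\begin{proof}[Proof of Lemma \ref{lem:same}]
We will realize the two laws as those of $a+e$ and $a+e'$, where $a$ is a function of a common label $J$. The variables $e$ and $e'$ will be centered given $J$, with light tails and the same variance. Primes refer to the second law throughout.

\smallskip\noindent\emph{Construction of the label.}
Let $Q$ be the nonincreasing function on $(0,1)$ that maps Lebesgue measure to the first law, and put $\Phi(t)=\int_0^tQ$. Let $L=C_0M$, where $C_0$ is a large constant. Set $t_0=1$ and, for $j\ge1$,
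$$t_j=\gamma(jL)^{-3/2},\qquad w_j=t_j/(4j).$$
The windows $(t_j-w_j,t_j+w_j]$ are disjoint, because $t_j-t_{j+1}\ge t_j/(j+1)\geq 2w_j$. By \eqref{eq:tail},
\begin{equation}\label{eq:quant}
|Q(t)-(\gamma/t)^{2/3}|\le CM,\qquad t\le2t_1,
\end{equation}
where $C$ does not depend on $C_0$. We have $\Phi(t)=\min_y(ty+\E[(X-y)_+])$, with the minimum attained at $y=Q(t)$. Hence (b) gives $|\Phi(t_j)-\Phi'(t_j)|\le CM(jL)^{-5/2}$. On the other hand, \eqref{eq:quant} shows that
$$g_j:=\int_{t_j-w_j}^{t_j}\big(Q(t)-Q(t+w_j)\big)\dd t\ge(cL-CM)w_j\ge cL^2(jL)^{-5/2}.$$
We can thus fix $C_0$ so large that $\theta_j:=(\Phi(t_j)-\Phi'(t_j))_+/g_j\le1$ for every $j\geq1$, and likewise with the two laws exchanged.

Let $U$ be uniform on $(0,1)$ and $X=Q(U)$. If $U$ falls in the $j$-th window, then with probability $\theta_j$ translate it by $\pm w_j$ into the other half of that window. In all other cases leave it unchanged. The result $U^*$ is again uniform. Define $J\ge0$ by $t_{J+1}<U^*\le t_J$. Then
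$$\P(J\ge j)=t_j,\qquad\E[X\ind_{\{J\ge j\}}]=\Phi(t_j)-\theta_jg_j=\Phi(t_j)\wedge\Phi'(t_j),\qquad j\ge1,$$
and $\E[X]=0$. These expressions are symmetric in the two laws. The same construction for $X'$ therefore produces a label with the same law, which we identify with $J$, and
$$a:=\E[X\mid J]=\E[X'\mid J].$$
Set $e=X-a$ and $e'=X'-a$.

\smallskip\noindent\emph{Properties of $e$ and $e'$.}
On $\{J\ge1\}$, \eqref{eq:quant} gives $|X-JL|\le3L$, so $|e|\le6L$. On $\{J=0\}$, an event of probability at least $1/2$, we have $X\le3L$ and, by (a), $-CM\le a\le0$. It follows that $\E[|e|^3\exp(|e|/2M)\mid J=0]\le CM^3$. Also $\E[e^2\mid J=0]\ge c$, since $J=0$ and $X\ge L/2$ whenever $t_1+w_1<U<2t_1$. Thus all conditional laws of $e$ given $J$ satisfy Sakhanenko's condition with $\lambda=cM^{-3}$, and their variances $s(J)^2$ are at most $CM^2$. The same holds for $e'$.

We claim that $\E[e^2]=\E[e'^2]$. For $j\ge4$, the variables $(X\wedge jL)^2$ and $X^2\ind_{\{J<j\}}+(jL)^2\ind_{\{J\ge j\}}$ agree unless $|J-j|\le3$. This event has probability $O(j^{-5/2})$, and on it the two variables differ by at most $CjL^2$. So, as $j\to\infty$,
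$$\E[(X\wedge jL)^2]=\E[a^2\ind_{\{J<j\}}]+(jL)^2t_j+\E[e^2]+o(1).$$
Subtracting the same identity for $X'$ and using (c) proves the claim. Call this common variance $v$.

\smallskip\noindent\emph{The coupling.}
Take i.i.d.\ labels $J_1,\ldots,J_n$, and write $a_i,s_i,s'_i$ for the corresponding conditional means and standard deviations. The $s_i^2$ are bounded by $CM^2$, with mean $v$ and variance at most $CM^2v$. By Bernstein's inequality, outside an event of probability $Cn^{-10}$, all intervals $I$ satisfy
$$\big|\sigma_I^2-v\,\#I\big|\le C\big(M\sqrt{v\ell\,\#I}+M^2\ell\big),\qquad\text{hence}\qquad\big|\sigma_I-\sqrt{v\,\#I}\big|\le CM\sqrt\ell .$$
The same is true of $\sigma_I'$, so that $\delta(s,s')\le CM\sqrt\ell$. Given the labels, couple $(e_i)$ with $(s_iG_i)$ and $(e'_i)$ with $(s'_iG'_i)$ by \eqref{eq:sak}, couple $G$ with $G'$ by Lemma \ref{lem:gauss}, and glue. This gives the first bound in \eqref{eq:close} for $x_i=a_i+e_i$ and $x_i'=a_i+e_i'$. For the second one, write
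$$x_i^2-x_i'^2=(2a_ie_i+e_i^2-v)-(2a_ie'_i+e_i'^2-v).$$
Each bracket defines a centered i.i.d.\ sequence whose terms have $L^\alpha$ norm at most $\Lambda_n$. It remains to apply \eqref{eq:vbe} to each of them.
\end{proof}

\subsection{Changing the shift}

When the shifts $\beta$ differ, the preceding construction would need windows of unbounded spatial width. We use instead the fact that a small change in the amplitude of a multiplicative Gaussian noise shifts the tail.

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $G$ be standard normal, and set $\bar G=(G\wedge\ell)\vee(-\ell)$ and $F=1+\bar G/(2\ell)\in[\frac12,\frac32]$. Put
$$K=\ell^3,\qquad\gamma_n=\frac{\gamma}{\E[F^{3/2}]},\qquad b=\frac{\E[F^{3/2}]}{4\,\E[F^{3/2}\bar G]}.$$
As $n\to\infty$, we have $\gamma_n\to\gamma$ and $b\sim\ell/3$. Let $R$ be independent of $G$, with values in $\{0\}\cup[K,\infty)$ and $\P(R>y)=\gamma_ny^{-3/2}$ for $y\ge K$. Define
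$$(a,s,s')=\Big(R,\ \frac R{2\ell},\ \frac R{2\ell}-b\Big)\ \text{ if }R>0,\qquad(a,s,s')=(a_0,s_0,s'_0)\ \text{ if }R=0 .$$
The numbers $a_0$, $s_0>0$ and $s_0'>0$ are determined, in this order, by
\begin{equation}\label{eq:tune}
\E[a]=0,\qquad\P(R=0)\big(a_0^2+s_0^2\,\E[\bar G^2]\big)=3\gamma_n\sqrt K\,\E[F^2],\qquad\E[s^2-s'^2]=0 .
\end{equation}
This is possible for large $n$. Indeed $\E[R]=O(K^{-1/2})$, and $0<s^2-s'^2<R$ on $\{R>0\}$, so that $a_0=O(K^{-1/2})$, $s_0^2\sim3\gamma\sqrt K$ and $s_0'^2-s_0^2=O(K^{-1/2})$. Note that $s,s'>0$ and $|s-s'|\le\ell$. Our two laws are those of the centered variables
$$X=a+s\bar G,\qquad X'=a+s'\bar G .$$

\smallskip\noindent\emph{Properties (a), (b) and (c).}
On $\{R=0\}$, both variables lie in $[-K,K]$. On $\{R>0\}$, both $X=FR$ and $X'=FR-b\bar G$ are positive. This gives (a) with $M=3K$. For $y\ge3K$, integrating over $R$ gives
$$\E[(X-y)_+]=2\gamma y^{-1/2},\qquad\E[(X'-y)_+]=2\gamma_n\E\big[F^{3/2}(y+b\bar G)^{-1/2}\big]=2\gamma\big(y+\tfrac14\big)^{-1/2}+O(\ell^2y^{-5/2}).$$
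The last equality is Taylor's formula at $y+\frac14$, in which the linear term vanishes by the choice of $b$. Hence (b) holds. For $z\ge K$ we have $\E[(R\wedge z)^2]=4\gamma_n\sqrt z-3\gamma_n\sqrt K$. Taking $z=y/F$ and using the second equation in \eqref{eq:tune}, we get $\E[(X\wedge y)^2]=4\gamma\sqrt y$ for $y\ge3K$. Since $X-X'$ is bounded, dominated convergence shows that
$$\E[(X\wedge y)^2-(X'\wedge y)^2]\xrightarrow[y\to\infty]{}\E\big[2a(s-s')\bar G+(s^2-s'^2)\bar G^2\big]=0 .$$
So (c) holds for both laws.

\smallskip\noindent\emph{A bound on $\delta(s,s')$.}
Take i.i.d.\ copies $(R_i,a_i,s_i,s'_i)_{i\le n}$, and let $I$ be an interval with $m$ elements. If $m\le\ell^2K^{3/2}$, then $|\sigma_I-\sigma'_I|\le\ell\sqrt m\le\Lambda_n$. Otherwise, set $z=(m/\ell^2)^{2/3}\ge K$ and $d_i=s_i^2-s_i'^2$. The number of $i\in I$ with $R_i>z$ is binomial with mean $\gamma_n\ell^2$. It therefore lies between $1$ and $\ell^2$, except with probability $Ce^{-c\ell^2}$. In that case,
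$$\sigma_I\ge\frac z{2\ell},\qquad\sum_{i\in I}|d_i|\ind_{\{R_i>z\}}\le\ell^3(\sigma_I+\sigma'_I).$$
The variables $d_i\ind_{\{R_i\le z\}}$ are bounded by $\ell z$ and have second moment at most $C\ell^2\sqrt z$. Their mean is $O(\ell z^{-1/2})$, because $\E[d_i]=0$. Since $m=\ell^2z^{3/2}$, Bernstein's inequality shows that their sum over $I$ is at most $C\ell^3z$ in absolute value, except with probability $Ce^{-c\ell^2}$. Altogether $|\sigma_I^2-\sigma_I'^2|\le C\ell^4(\sigma_I+\sigma'_I)$. A union bound over $I$ gives $\delta(s,s')\le\Lambda_n$ outside an event of probability $Cn^{-10}$.

\smallskip\noindent\emph{The coupling.}
Given $(R_i)$, apply Lemma \ref{lem:gauss}, and then truncate the $G_i$ and $G_i'$ at $\pm\ell$. This produces i.i.d.\ samples of $X$ and $X'$. Let $\cE$ be the event where $\delta(s,s')\le\Lambda_n$, the first bound of Lemma \ref{lem:gauss} holds, and the truncation has no effect. Then $\P(\cE^c)\le Cn^{-10}$. The second bound in \eqref{eq:close} follows from Lemma \ref{lem:gauss} and from
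$$\big\|\,|a|+|s|+|s'|\,\big\|_{4/3}\le3\,\Big\|\Big(\sum_{i\le n}(R_i+K)^\alpha\Big)^{1/\alpha}\Big\|_\alpha\le\Lambda_nn^{2/3},$$
where $a,s,s'$ now denote vectors in $\R^n$.
\end{proof}

\section{Strong approximation for a general peeling process}\label{sec:peel}

\subsection{The coupling of volumes}

We start with a quantitative version of the convergence of $p^{-2}|T^{(p)}|$ to $\frac23\xi$ proved in \cite[Section 3.4]{CLG}.

\begin{lemma}\label{lem:boltz}
For every $k\ge1$, there is a coupling of $D^{(k)}$ and $\xi$ such that, for all $1\le\alpha<3/2$,
$$\big\|D^{(k)}-\tfrac23k^2\xi\big\|_\alpha\le\frac{Ck}{3/2-\alpha}.$$
\end{lemma}

\begin{proof}
For fixed $k$ both variables have tails $O(y^{-3/2})$, so we may assume that $k$ is large. Set $r=2k-1$ and $\xi_r=2(3|T^{(k+1)}|+r)/r^2$. Then $D^{(k)}=r^2\xi_r/6+(k+1)/3$, and it suffices to obtain $\|\xi_r-\xi\|_\alpha\le C\|1+\xi\|_\alpha/r$.

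For $m\ge0$, write $N=3m+r$ and $x=2N/r^2$. By \eqref{eq:boltz}, $\P(\xi_r=x)$ is proportional, as a function of $m$, to
$$\frac1{N(2N+r+3)}\binom Nm\Big(\frac13\Big)^m\Big(\frac23\Big)^{N-m}.$$
The binomial law is evaluated here at distance $r/3$ from its mean. If $N<r^{3/2}$, the binomial probability is at most $e^{-c\sqrt r}$ by Hoeffding's inequality. If $N\ge r^{3/2}$, Stirling's formula shows that it equals
$$\frac{3}{2\sqrt{\pi N}}\exp\Big(-\frac{r^2}{4N}+O\Big(\frac rN+\frac{r^3}{N^2}\Big)\Big).$$
The values of $x$ are spaced by $6/r^2$, and $\int(1+x^{-2})f(x)\dd x<\infty$. After normalization, we get $\P(\xi_r<2r^{-1/2})\le Ce^{-c\sqrt r}$ and
$$\P(\xi_r=x)=\Big(1+O\Big(\frac{1+x^{-2}}r\Big)\Big)\int_x^{x+6/r^2}f(y)\dd y,\qquad x\ge2r^{-1/2}.$$
We have $\int_0^xy^{-2}f(y)\dd y\le Cf(x)$ for $x\le1$, and $\int_x^\infty f(y)\dd y\le Cxf(x)$ for $x\ge1$. Summing from the left in the first case and from the right in the second one gives
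$$|\P(\xi_r\le x)-\P(\xi\le x)|\le\frac Cr(1+x)f(x)\qquad\text{for all real }x\ge\tfrac12r^{-1/3}.$$
For any fixed $C'$, large $r$ and $x\ge r^{-1/3}$, the density $f$ varies by a factor at most $2$ within distance $C'(1+x)/r$ of $x$. The monotone coupling thus satisfies $|\xi_r-\xi|\le C(1+\xi)/r$ on $\{\xi\ge r^{-1/3}\}$. The complementary event has probability at most $C\exp(-cr^{1/3})$, and both variables are bounded by $2$ on it.
\end{proof}

We now describe a way of attaching volumes to a pair of perimeter paths. Let $\omega$ be a sequence whose steps lie in the support of $W_1$. Let $\omega'$ be a c\`adl\`ag path with locally square summable jumps, which jumps in every unit interval. Mark the jumps of $\omega'$ with independent copies $\xi_t$ of $\xi$. Let $\xi^{(i)}$ be the mark of the (first) largest jump in $(i-1,i]$, and set
$$D_i'=\frac23\sum_{i-1<t\le i}\xi_t(\Delta\omega'_t)^2 .$$
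If the $i$-th step of $\omega$ is $1$, set $D_i=0$. If it is $-k$, sample $D_i$ from the conditional law of $D^{(k)}$ given $\xi=\xi^{(i)}$ in Lemma \ref{lem:boltz}, independently for different $i$. We call this the \emph{volume coupling}. Its cost between two integers $a<b$ is
$$\cR_{a,b}(\omega,\omega')=\E\Big[\max_{a<k\le b}\Big|\sum_{a<i\le k}(D_i-D'_i)\Big|\Big],$$
the paths being fixed. The cost depends only on the increments of the paths over $[a,b]$. It is subadditive in the interval, and for nonnegative paths
\begin{equation}\label{eq:crude}
\cR_{a,b}(\omega,\omega')\le2N_b(\omega)^2+2N_b(\omega')^2 .
\end{equation}

\begin{proposition}\label{prop:free}
There are numbers $1\le\delta_n\le\Lambda_n$ with the following property. For every power $n$ of $2$, one can construct $W$ and $Y$ on $[0,n]$, and an event $\cE$ with $\P(\cE^c)\le Cn^{-10}$, such that
$$\ind_\cE\max_{k\le n}|W_k-Y_k|\le\delta_n,\qquad\|\ind_\cE\,\cR_{0,n}(W,Y)\|_{4/3}\le\Lambda_nn^{2/3}.$$
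\end{proposition}

\begin{proof}
We use $\ell$ and $\alpha$ as in Section \ref{sec:walk}. Couple the increments $x_i=W_i-W_{i-1}$ and $x_i'=Y_i-Y_{i-1}$ by Proposition \ref{prop:walk}. Complete $Y$ between integer times according to its conditional law, and apply the volume coupling. The $\xi^{(i)}$ are i.i.d.\ and independent of $(W,Y,\cE)$. With $\ve_i=D_i-\frac23\xi^{(i)}x_i^2$ and $\ve'_i=D'_i-\frac23\xi^{(i)}x_i'^2$, we have
$$D_i-D_i'=\tfrac23(x_i^2-x_i'^2)+\tfrac23(\xi^{(i)}-1)(x_i^2-x_i'^2)+\ve_i-\ve_i'.$$
By Jensen's inequality, it is enough to show, for each of the four terms, that $\ind_\cE$ times the largest absolute partial sum has $L^{4/3}$ norm at most $\Lambda_nn^{2/3}$.

For the first term, this is \eqref{eq:close}. For the second one, apply \eqref{eq:vbe} conditionally on $(W,Y,\cE)$, noting that $|x_i^2-x_i'^2|\le\Lambda_n(1+|x_i|)$ on $\cE$. Each of the sequences $(\ve_i)$ and $(\ve'_i)$ is i.i.d. By \eqref{eq:vbe}, we only need to check that $\ve_1$ and $\ve_1'$ are centered, with $L^\alpha$ norms at most $\Lambda_n$. For $\ve_1$, the norm is bounded by Lemma \ref{lem:boltz}. The formula for $\E[D^{(k)}]$ gives $\E[\ve_1\mid x_1]=-\frac23x_1$, which also holds when $x_1=1$. So $\ve_1$ is centered.

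Consider $\ve_1'$. Let $u_1>u_2>\cdots$ be the sizes of the jumps of $Y$ on $[0,1]$, and let $\xi_1,\xi_2,\ldots$ be their marks. With $\rho=Y_1+u_1$,
$$\tfrac32\ve_1'=\xi_1(2u_1\rho-\rho^2)+\sum_{j\ge2}\xi_ju_j^2 .$$
Given $u_1=u$, the other jumps form a Poisson process with intensity $\Pi$ on $(0,u)$, and $\rho=3\gamma u^{-1/2}-M_u$, where $M_u$ is their compensated sum. Write $\Sigma_u$ for the sum of their squares. For $u\ge1$, the von Bahr--Esseen and Rosenthal inequalities for Poisson integrals give
\begin{align*}
\E[|M_u|^\alpha]&\le C+C\int_1^\infty v^\alpha\,\Pi(\dd v)\le C\ell,\\
\E[|M_u|^{2\alpha}]+\E[\Sigma_u^\alpha]&\le C\int_0^uv^{2\alpha}\,\Pi(\dd v)+C\Big(\int_0^uv^2\,\Pi(\dd v)\Big)^\alpha\le Cu^{2\alpha-3/2}\le Cu^\alpha .
\end{align*}
For $u\le1$, these moments are bounded. Since $\P(u_1\le u)=\exp(-\gamma u^{-3/2})$, we have $\E[u_1^\alpha]\le C\ell$, and all negative moments of $u_1$ are finite. Hence $u_1\rho$, $\rho^2$ and $\sum_{j\ge2}u_j^2$ have $L^\alpha$ norms at most $\Lambda_n$. By Minkowski's inequality, the marks only contribute a factor $\|\xi\|_\alpha\le C\ell$. Finally, given $u_1\le u$, the variable $Y_1$ has mean $3\gamma u^{-1/2}$, and its variance is the mean of $\sum_ju_j^2$. Thus $\E[\frac32\ve'_1\mid u_1\le u]=-9\gamma^2/u$. Letting $u\to\infty$ shows that $\ve'_1$ is centered.
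\end{proof}

\subsection{The conditioning}

\begin{lemma}\label{lem:block}
Let $n$ be a power of $2$, let $x\ge2$ be an integer, let $y>0$, and let $\delta\ge\delta_n\vee|x-y|$. On $[0,n]$, one can couple the chain $P$ started from $x$ with a path $\omega$ of law $\P^+_y$, and define an event $\mathcal S$, so that $\max_{k\le n}|P_k-\omega_k|\le|x-y|+\delta_n$ on $\mathcal S$, and
$$\P(\mathcal S^c)\le\frac{5\delta}x+Cn^{-4},\qquad\E[\ind_{\mathcal S}\,\cR_{0,n}(P,\omega)]\le\Lambda_nn^{2/3}\big(1+n^{1/3}x^{-1/2}\big).$$
The coupling depends measurably on $(x,y)$.
\end{lemma}

\begin{proof}
On the probability space of Proposition \ref{prop:free}, let $\phi$ and $\phi'$ be the densities of the two conditioned laws with respect to $x+W$ and $y+Y$. Consider the image of the measure $\ind_\cE(\phi\wedge\phi')\cdot\P$ under $(x+W,y+Y)$. Its marginals are dominated by the two conditioned laws. We complete it to a coupling by adding the normalized product of the two remainders, and we let $\mathcal S$ be the event that the first part is used. The bound on $|P_k-\omega_k|$ is then clear.

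To estimate $\P(\mathcal S)$, we may assume that $z:=y-2\delta-2>0$, since otherwise $x\le5\delta$. Set
$$F=\Big(\frac{z+Y_n}{y+\delta}\Big)^{1/2}\ind_{\{z+Y>0\text{ on }[0,n]\}} .$$
On $\cE$, we have $x+W_k\ge z+Y_k+2$ for all $k\le n$, so that $\phi\wedge\phi'\ge F$ by \eqref{eq:h}. By (S1), $\E[F]=\sqrt{z/(y+\delta)}\ge1-5\delta/x$. Moreover $\E[F^2]\le1+\E[|Y_n|]\le Cn^{2/3}$, whence $\E[F\ind_{\cE^c}]\le Cn^{-4}$. This proves the first inequality.

The expectation in the second one is at most $\|\ind_\cE\cR_{0,n}(W,Y)\|_{4/3}\|\phi\|_4$. Since $\E[(W_n)_+^2]\le Cn^{4/3}$, \eqref{eq:h} gives $\|\phi\|_4\le C(1+n^{1/3}x^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:block} on successive dyadic blocks, restarting the continuous process after each failure. We then remove the restarts. Set $n_j=2^j$. Block $j\ge0$ is the interval $[n_j,n_{j+1}]$, and block $-1$ is $[0,1]$. Put $d_j=\sum_{0\le i<j}\delta_{n_i}\le\Lambda_{n_j}$.

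\smallskip\noindent\emph{A process with restarts.}
We construct $P$ together with paths $\omega^{(j)}$, $j\ge-1$, where $\omega^{(j)}$ is defined on block $j$. On block $-1$, take $\omega^{(-1)}$ with law $\P^+_0$, independent of $(P_0,P_1)$, and declare that this block fails. For $j\ge0$, let $y_j$ be the terminal value of $\omega^{(j-1)}$. Set $y_j'=P_{n_j}$ if block $j-1$ has failed, and $y'_j=y_j$ otherwise. Given the past, construct $P$ and $\omega^{(j)}$ on block $j$ by Lemma \ref{lem:block}, with $x=P_{n_j}$, $y=y'_j$ and $\delta=d_{j+1}$. The block fails if $\mathcal S$ does not occur, and we call this event $F_j$.

By induction $|P_{n_j}-y_j'|\le d_j$, so the lemma does apply. The process $P$ has the correct law, and $|P_k-\omega^{(j)}_k|\le d_{j+1}$ on block $j$ outside $F_j$. By \eqref{eq:neg},
\begin{equation}\label{eq:blocks}
\P(F_j)\le\Lambda_{n_j}n_j^{-2/3},\qquad\E\big[\ind_{F_j^c}\,\cR_{n_j,n_{j+1}}(P,\omega^{(j)})\big]\le\Lambda_{n_j}n_j^{2/3}.
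\end{equation}
Two applications of Lemma \ref{lem:size} give $\|y_i+P_{n_i}\|_r\le Cr^3n_i^{2/3}$. Hence, by \eqref{eq:holder},
\begin{equation}\label{eq:restart}
\E[(y_i+y_i')\ind_{F_{i-1}}]\le\Lambda_{n_i},\qquad i\geq 0.
\end{equation}

\smallskip\noindent\emph{Removing the restarts.}
For $i\ge-1$, let $\mu_i$ be the law of the sequence of paths obtained by keeping $\omega^{(-1)},\ldots,\omega^{(i)}$ and then continuing as the Markov process $Y^+$, with no further restart. Thus $\mu_{-1}$ is the law of $Y^+$ cut into blocks. For $i\geq 0$, both $\mu_{i-1}$ and $\mu_i$ are obtained by keeping the paths of index less than $i$ and running the Markov process from time $n_i$. The starting point is $y_i$ in the first case and $y_i'$ in the second one, and these agree outside $F_{i-1}$.

Fix $j\ge0$, and restrict all laws to the paths of index at least $j$. If $i\ge j$, the total variation distance between $\mu_{i-1}$ and $\mu_i$ is at most $\P(F_{i-1})$. If $i<j$, then $n_j-n_i\ge n_j/2$, and Lemma \ref{lem:mix} and \eqref{eq:restart} bound this distance by $\Lambda_{n_i}n_j^{-2/3}$. The sum of all these bounds is at most $\Lambda_{n_j}n_j^{-2/3}$. Any finite-dimensional marginal of $\mu_i$ agrees with that of $(\omega^{(k)})$ for large $i$. So, on the blocks of index at least $j$, the laws of $(\omega^{(k)})$ and of $Y^+$ are at distance at most $\Lambda_{n_j}n_j^{-2/3}$.

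By \eqref{eq:gold} and gluing, we can now construct $Y^+$ with law $\P^+_0$ on our probability space, in such a way that the events
$$A_j=F_j\cup\{Y^+\ne\omega^{(j)}\text{ on block }j\}$$
satisfy $\P(A_j)\le\Lambda_{n_j}n_j^{-2/3}$ for all $j\ge0$.

\smallskip\noindent\emph{Conclusion.}
Apply the volume coupling to $(P,Y^+)$, and set $V_k=\sum_{i\le k}D_i$. The marks define $Z$, with $\vv Z_k=\sum_{i\le k}D'_i$. Both $(P,V)$ and $(S^+,Z)$ have the correct law. The UIPT and its peeling are then sampled from their conditional law given $(P,V)$.

Write $N^{(j)}=N_{n_{j+1}}(P)+N_{n_{j+1}}(Y^+)$. By Lemma \ref{lem:size} and \eqref{eq:holder},
$$\E[N^{(j)}\ind_{A_j}]\le\Lambda_{n_j},\qquad\E[(N^{(j)})^2\ind_{A_j}]\le\Lambda_{n_j}n_j^{2/3}.$$
For $n=n_J$, it follows that
$$\E\Big[\max_{k\le n}|P_k-Y^+_k|\Big]\le C+d_J+\sum_{0\le j<J}\E[N^{(j)}\ind_{A_j}]\le\Lambda_n .$$
Using \eqref{eq:blocks} outside $A_j$ and \eqref{eq:crude} on $A_j$, we also get
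$$\E\Big[\max_{k\le n}|V_k-\vv Z_k|\Big]\le C+\sum_{0\le j<J}\E[\cR_{n_j,n_{j+1}}(P,Y^+)]\le\Lambda_nn^{2/3}.$$
These bounds extend to all $n$ by monotonicity. The almost sure statements follow from Markov's inequality and the Borel--Cantelli lemma along powers of $2$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For perimeters, we use the classical argument of long runs, which also shows that the rate in \cite{KMT} is optimal. By (S1), for every $y\ge1$,
$$\P^+_y(Y^+_1\ge y+2)\ge c_0:=\P\big(Y_1\ge2,\ Y>-1\text{ on }[0,1]\big)>0 .$$
Let $m$ be the largest integer with $c_0^m\ge n^{-1/2}$. Choose at least $n/(3m)$ non-overlapping intervals of length $m$ with integer endpoints in $[n/2,n]$. By the Markov property, the probability that $Y^+$ increases by less than $2m$ over each of them is at most
$$(1-n^{-1/2})^{n/(3m)}+\P(\lambda_1\ge n/2),$$
which tends to $0$. Since $P$ increases by at most $m$ in $m$ steps, we have $\max_{k\le n}|P_k-Y^+_k|\ge m/2$ with probability tending to $1$, uniformly over couplings.

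For volumes, we compute the generating function of $\E[V_n]$. From \eqref{eq:gf} and the definition of $h$,
$$\sum_{k\ge1}2q_k\,k(k+1)z^k=\frac z2(1-z)^{-1/2},\qquad\sum_{p\ge2}\frac{h(p)}{h(2)}z^{p-2}=(1-z)^{-3/2}.$$
Multiplying these series gives $\E[V_{n+1}-V_n\mid P_n=p]=(p-2)h(2)/(3h(p))$. Let $\varphi=\E[s^{T_1}]$ for $0<s<1$. By \eqref{eq:lawP},
$$(1-s)\sum_{n\ge0}\E[V_n]s^n=\frac12\sum_{p\ge2}(p-2)\varphi^{p-1}=\frac{\varphi^2}{2(1-\varphi)^2}.$$
Conditioning on the first step of $W$ gives $\varphi=s(\varphi+\frac23(1-\varphi)^{3/2})$. Equivalently, $1-\varphi=\varphi^{2/3}w$ with $w=\pp^{-1}((1-s)/s)^{2/3}$. As $s\uparrow1$, the last display therefore equals
$$\frac{\varphi^{2/3}}{2w^2}=\frac1{2w^2}-\frac1{3w}+O(1)=\frac{\pp^2}2(1-s)^{-4/3}-\frac\pp3(1-s)^{-2/3}+O\big((1-s)^{-1/3}\big).$$
By scaling, $\E[Z_n]=n^{4/3}\E[Z_1]$. So $(1-s)\sum_n\vv\E[Z_n]s^n=c_1(1-s)^{-4/3}+O((1-s)^{-1/3})$ for some $c_1$, and Theorem \ref{thm:main} forces $c_1=\pp^2/2$. Hence
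$$\sum_{n\ge0}\big(\vv\E[Z_n]-\E[V_n]\big)s^n\sim\frac\pp3(1-s)^{-5/3},$$
and the upper limit in the theorem is at least $\pp/(3\Gamma(5/3))$.
\end{proof}

\section{Application to distances}\label{sec:dist}

\subsection{The height in the peeling by layers}

We treat together the peeling by layers of the UIPT ($\iota=0$) and of its dual ($\iota=1$). We need the following facts from \cite[Sections 4.1, 4.2 and 5.1]{CLG}. Let $H_n$ be the index of the last completed layer at step $n$. At the first time when $H_n=r$, the explored region is the hull of radius $r$. Let $G_n\in\{0,\ldots,P_n-1\}$ be the number of boundary vertices (if $\iota=0$) or edges (if $\iota=1$) that already belong to the next layer. Then $(P_n,G_n,H_n)_{n\ge1}$ is a Markov chain, whose first two coordinates move from $(p,g)$ to
\begin{equation}\label{eq:kernel}
(p',g')=\begin{cases}
(p+1,\ g+1+\iota)&\text{with probability }q^{(p)}_{-1},\\
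(p-k,\ (g-k)_++\iota)&\text{with probability }q^{(p)}_k,\quad 1\le k\le p-2,\\
(p-k,\ (g+\iota)\wedge(p-k))&\text{with probability }q^{(p)}_k,\quad 1\le k\le p-2.
\end{cases}
\end{equation}
If $g'=p'$, the layer is complete: $g'$ is replaced by $0$ and $H$ increases by $1$. Otherwise $H$ does not change.

\begin{proposition}\label{prop:height}
For every $n\ge2$,
$$\E\Big[\max_{k\le n}\Big|H_k-\Big(\frac13+\iota\Big)\sum_{i<k}\frac1{P_i}\Big|\Big]\le C\log n .$$
\end{proposition}

\begin{proof}
We use the interpolated height $H_n+G_n/P_n$ introduced in \cite[Section 4.3]{CLG}; see \cite{BCM,Kam} for other interpolations. Consider one step from $(p,g)$. Write $u=p-g$, $m=g\wedge u$ and $x=g/p$. Primes denote values after the move \eqref{eq:kernel}, before $g'$ is possibly replaced by $0$, and $\Delta$ denotes the corresponding increments. The increment of the interpolated height is $\Delta x$, and
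$$p\,\Delta x=\Delta g-x'\Delta p .$$
Since $|\Delta g|\le2|\Delta p|$, we have $|\Delta x|\le3|\Delta p|/p$. As $\E[(\Delta p)^2]\le C\sqrt p$, we get
\begin{equation}\label{eq:var}
\E[(\Delta x)^2]\le Cp^{-3/2}.
\end{equation}
By \eqref{eq:h}, $|q^{(p)}_k-q_k|\le Cq_k\min(|k|/p,1)$, so that $\sum_k|k|\,|q_k^{(p)}-q_k|\le Cp^{-1/2}$. In particular, $\E[x'\Delta p]=x\E[\Delta p]+\E[\Delta x\Delta p]=O(p^{-1/2})$. In the three cases of \eqref{eq:kernel}, $\Delta g$ equals $1+\iota$, $\iota-k$ and $\iota$ respectively, up to an error at most $(k+1)\ind_{\{k\ge m\}}$ in the last two. Since $q_{-1}-\sum_{k\geq1} kq_k=1/3$, we obtain
\begin{equation}\label{eq:drift}
\Big|\E[\Delta x]-\frac{1/3+\iota}p\Big|\le\frac C{p\sqrt{m+1}} .
\end{equation}

To sum these errors, we look for a bounded function whose drift dominates them. Let $\psi(t)=\sqrt{t+A}-\sqrt A$, where $A\ge1$ will be fixed below, and set
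$$\Psi(p,g)=\frac{\psi(g)-\psi(u)-(2x-1)\psi(p)}p .$$
We have $|\Psi|\le3p^{-1/2}$. Moreover $\Psi(p,0)=\Psi(p,p)=0$, so replacing $g'=p'$ by $0$ does not affect $\Psi$. The bounds $\psi(t)\le\sqrt t$, $|\Delta\psi(p)|\le|\Delta p|/\sqrt p$ and $|\Delta x|\le3|\Delta p|/p$ give
$$\big|p\,\Delta\Psi-\Delta\psi(g)+\Delta\psi(u)\big|\le C|\Delta p|\big(p'^{-1/2}+p^{-1/2}\big).$$
The right-hand side has mean at most $Cp^{-1/2}$, because $h(p')/h(p)\le2\sqrt{p'/p}$.

We always have $u'\le u$, and $u'\le u-1$ in the third case of \eqref{eq:kernel} with $k=1$. Hence $-\E[\Delta\psi(u)]\ge c(u+A)^{-1/2}$ when $p\ge3$. The contribution of the first two cases to $\sqrt{g+A}\;\E[\Delta\psi(g)]$ is at least
$$\sqrt{g+A}\,\Big(\frac23\big(\psi(g+1)-\psi(g)\big)-\sum_{k\ge1}q_k\big(\psi(g)-\psi((g-k)_+)\big)\Big).$$
The quantity $\sqrt{g+A}\,(\psi(g)-\psi((g-k)_+))$ is at most $k$, and it is at most $k/2+o(1)$ as $A\to\infty$, uniformly in $g$. By dominated convergence, the last display is at least $\frac13-\frac16-o(1)$. We fix $A$ so that it exceeds $1/12$ for all $g$. In the third case, $g$ can decrease only if $k>u$. The resulting loss in $\E[\Delta\psi(g)]$ is at most
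$$\sum_{k>u}\frac{kq_k}{\sqrt{g+A}}\le \frac C{\sqrt{u(g+A)}}\le Cp^{-1/2}.$$
Collecting these estimates, and enlarging $C$ to cover $p=2$, we arrive at
\begin{equation}\label{eq:lyap}
\E[\Delta\Psi]\ge\frac c{p\sqrt{m+1}}-Cp^{-3/2}.
\end{equation}

By \eqref{eq:neg}, $\sum_{i<n}\E[P_i^{-3/2}]\le C\log n$. Since $\Psi$ is bounded, summing \eqref{eq:lyap} along the chain shows that the errors \eqref{eq:drift} up to time $n$ have total expectation at most $C\log n$. By \eqref{eq:var} and Doob's inequality, the martingale part of the interpolated height has a maximum of $L^2$ norm at most $C\sqrt{\log n}$. The interpolated height is within $1$ of $H$, and the proposition follows.
\end{proof}

\subsection{From Theorem \ref{thm:main} to Theorem \ref{thm:hull}}

\begin{lemma}\label{lem:clock}
In the coupling of Theorem \ref{thm:main}, $\sum_{i<n}P_i^{-1}-I(n)/\pp$ converges almost surely.
\end{lemma}

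\begin{proof}
By (S3), $\P(\lambda_z\ge t)\le Czt^{-2/3}$. Taking $t=2^j$ and $z=2t^{3/5}$, we see that a.s.\ $Y^+_t\ge t^{3/5}$ for all large $t$. By Theorem \ref{thm:main}, also $P_i\ge i^{3/5}/2$ for large $i$. Then, for large $i$,
$$\Big|\frac1{P_i}-\int_i^{i+1}\frac{\dd t}{Y^+_t}\Big|\le2i^{-6/5}\Big(|P_i-Y^+_i|+\ind_{\{Y^+_i\ge1\}}\int_i^{i+1}|Y^+_t-Y^+_i|\dd t\Big).$$
By (S1), the last term in the bracket has bounded mean. The right-hand side is therefore a.s.\ summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
For the two graph distances, apply Theorem \ref{thm:main} to the peeling by layers, and let $\sigma_r$ be the first time when $H_n=r$. Proposition \ref{prop:height}, Markov's inequality along $n=2^{2^j}$ and Lemma \ref{lem:clock} give
$$H_n=\cc\hh\,I(n)+O((\log n)^2)\qquad\text{a.s.},$$
since $(\frac13+\iota)/\pp=\cc\hh$.

For first-passage percolation, we use \cite[Section 5.2]{CLG}. If $\tau_0=0$ and $\tau_1<\tau_2<\cdots$ are the jump times of the hull, then $\mathsf T_n=\mathsf F^\bullet_{\tau_{n-1}}$ is a peeling process. Given this process, the variables $\tau_n-\tau_{n-1}$ are independent and exponential with parameters $P_n$. By \eqref{eq:neg} with $b=2$, the martingale $\tau_n-\sum_{1\le i\le n}P_i^{-1}$ is bounded in $L^2$, so it converges. In the coupling of Theorem \ref{thm:main}, we thus have $\tau_n=3\hh\,I(n)+O(1)$ and $\tau_n-\tau_{n-1}\to0$ a.s. We let $\sigma_r$ be the first $n$ such that $\tau_n>r$.

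In all three cases, $\mathsf B_r=\mathsf T_{\sigma_r}$, and $t_r:=I(\sigma_r)$ satisfies $r=\cc\hh\,t_r+O((\log\sigma_r)^2)$. By Lemma \ref{lem:size} and the Borel--Cantelli lemma, $\sup_{[0,n]}S^+=O(n^{2/3}\log n)$ a.s. Hence $n^{1/3}/\log n=O(I(n))$, and $\sigma_r=O(r^3(\log r)^3)$. Since $(\mathcal L_{t_r},\mathcal M_{t_r})=(S^+_{\sigma_r},Z_{\sigma_r})$, the result follows from the almost sure bounds of Theorem \ref{thm:main} at time $\sigma_r$.
\end{proof}

\subsection{The law of the iterated logarithm}

\begin{proof}[Proof of Corollary \ref{cor:lil}]
We have $\pp/(4\hh^2)=1$. By Theorem \ref{thm:hull}, it suffices to prove that
$$\limsup_{r\to\infty}\frac{\mathcal L_{t_r}}{t_r^2\log\log t_r}=\frac14 .$$
Results of this type for self-similar Markov processes, and the method of last passage times used below, can be found in \cite{Par,KP}. We give the short argument because $\mathcal L$ is sampled at random times.

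Let $\vartheta_x$ be the last passage time of $\mathcal L$ at $x$. Reversed from $\vartheta_x$, the process $\mathcal L$ is a continuous-state branching process with mechanism $u^{3/2}$ started from $x$ \cite[Section 4.4]{CLG}. Hence $\P(\vartheta_x\le t)=\exp(-4x/t^2)$, and $(\vartheta_x)$ has independent increments. Fix $\ve\in(0,1)$. By (S1), after hitting $x$ the process stays above $(1-\ve)x$ forever with probability $\sqrt\ve$. Therefore
$$\P\Big(\sup_{s\le t}\mathcal L_s\ge x\Big)\le\ve^{-1/2}\exp\big(-4(1-\ve)x/t^2\big).$$
The upper bound follows from the Borel--Cantelli lemma along $t=(1+\ve)^j$, on letting $\ve\to0$.

For the lower bound, set $s_j=\exp(j^{1+\ve})$ and $x_j=\frac14s_j^2\log j$. The independent events $\{\vartheta_{x_j}-\vartheta_{x_{j-1}}\le s_j\}$ have probability at least $1/j$, whereas $\sum_j\P(\vartheta_{x_{j-1}}>\ve s_j)<\infty$. So, for infinitely many $j$,
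$$\mathcal L_t\ge x_j=\frac{s_j^2\log\log s_j}{4(1+\ve)}\qquad\text{for all }t\ge(1+\ve)s_j .$$
Since $t_{r+1}/t_r\to1$, the first $t_r$ after $(1+\ve)s_j$ is equivalent to $(1+\ve)s_j$. Letting $\ve\to0$ ends the proof.
\end{proof}

\end{document}
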